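\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}^3}
\def\G{\mathcal{G}}
\def\Sym{\mathcal{S}^{3\times3}}
\def\Id{\mathrm{Id}}
\def\tr{\mathrm{tr}\,}
\def\div{\mathrm{div}\,}
\def\dist{\mathrm{dist}}

\begin{document}

\title[Non-uniqueness for H\"older Euler flows]{A short proof of non-uniqueness for H\"older solutions to the Euler equations with prescribed energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daneri proved that, for every positive smooth energy profile and every $\theta<\frac1{16}$, infinitely many initial data on the $3$-dimensional torus each admit infinitely many $C^{0,\theta}$ Euler flows with that energy. We give a short self-contained proof, which reaches the exponent $\frac1{14}$. It consists of a single iteration with explicit perturbations, and it uses no mollification, flow maps, inverse divergence, Schauder estimates or stationary phase.
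\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Cauchy problem for the incompressible Euler equations on the torus $\T=\R^3/\Z^3$,
\begin{equation}\label{E:euler}
\left\{\begin{aligned}
&\partial_tv+\div(v\otimes v)+\nabla p=0 &&\text{in $\T\times(0,1)$,}\\
&\div v=0 &&\text{in $\T\times(0,1)$,}\\
&v(\cdot,0)=v_0 &&\text{in $\T$.}
\end{aligned}\right.
\end{equation}
By a \emph{continuous solution} we mean a pair $(v,p)$, continuous on $\T\times[0,1]$, for which the differential equations hold in distributions and the initial condition holds pointwise. Its \emph{total kinetic energy} is the function $t\mapsto\int_{\T}|v(x,t)|^2\,dx$.

The energy is constant when $v$ is H\"older continuous with exponent $\theta>\frac13$ \cite{CET}, and Onsager conjectured that this threshold is sharp. With an iteration modelled on that of Nash \cite{Nash}, De Lellis and Sz\'ekelyhidi constructed solutions with any positive smooth energy, first continuous \cite{DS13} and then H\"older with $\theta<\frac1{10}$ \cite{DS14}. Non-conservative solutions were later found for $\theta<\frac15$ \cite{Is17,BDIS} and, by Isett, for $\theta<\frac13$ \cite{Is18}. In the latter range the energy was prescribed in \cite{BDSV}.

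For bounded solutions it was shown in \cite{DS10} that the initial datum and the energy together do not determine the flow. Daneri \cite[Theorem 1.1]{Dan} extended this to H\"older solutions: for every positive smooth $e$ and every $\theta<\frac1{16}$ there are infinitely many data in $C^{0,\theta}$, each with infinitely many continuous solutions that have energy $e$ and are $C^{0,\theta}$ in space, uniformly in time. Her proof runs the scheme of \cite{DS14} twice, once to build the datum and once to build the solutions. The same double iteration gives an $L^2$-dense set of non-uniqueness data for $\theta<\frac15$ \cite{DaSz} and for $\theta<\frac13$ \cite{DRS}.

There are also arguments with one iteration. Colombo, De Lellis and De Rosa \cite{CDD}, who treat the hypodissipative Navier--Stokes equations, observe that their scheme gives the same initial datum for many energy profiles; their solutions are told apart by their energies. Isett \cite{Is22} and De Lellis and Kwon \cite{DK} let the iteration branch, and obtain non-uniqueness even under the local energy equality.

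Our purpose is to give an elementary proof of Daneri's theorem, in the following slightly stronger form.

\begin{theorem}\label{T:main}
Let $e\in C^1([0,1])$ be positive. There are uncountably many $v_0\in C^{0,1/14}(\T;\R^3)$ with $\int_{\T}|v_0|^2=e(0)$, for each of which \eqref{E:euler} has uncountably many continuous solutions $(v,p)$ with $p\equiv0$ and
\begin{align}
&|v(x,t)-v(x',t')|\leq C\bigl(|x-x'|+|t-t'|\bigr)^{1/14}&&\forall\,x,x'\in\T,\ t,t'\in[0,1],\label{E:holder}\\
&\int_{\T}|v(x,t)|^2\,dx=e(t)&&\forall\,t\in[0,1].\label{E:energy}
\end{align}
The constant $C$ depends only on $e$.
\end{theorem}

Since $\T$ is bounded, this covers every $\theta<\frac1{16}$. The torus in \cite{Dan} has period $2\pi$. To pass to it, replace $v$ by $2\pi v(\frac{x}{2\pi},t)$, which multiplies the energy by $(2\pi)^5$. We make no claim about the larger exponents or the density statements quoted above.

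The H\"older schemes cited above, and also the expository $C^{0+}$ construction in \cite{BV}, regularize the approximate solution and add a modulated wave. They then recover the new Reynolds stress by inverting the divergence, and estimate it by stationary phase. If the energy is prescribed, it needs a further estimate. We avoid these steps as follows.

First, the velocity and the stress are frozen on small space-time cubes. The perturbation then involves only finitely many values of the previous iterate, so no derivatives are lost and one Lipschitz bound closes the induction. Second, a straight pipe flow moving with constant velocity can be cut off, \emph{together with its momentum flux}, by an explicit second order formula (Lemma \ref{L:pipe}). The new stress is thus an algebraic expression, estimated by the product rule. The added flux has zero mean, which takes care of the energy. Third, the cubes that meet $\{t=0\}$ use only values at $t=0$. The sign of the perturbation on all other cubes can therefore be reversed without affecting the initial datum.

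The closest earlier construction is that of De Lellis and Kwon \cite{DK}. From it we take the idea of placing Mikado flows on a space-time grid and shifting them to make their supports disjoint; see \cite{BMNV} for another placement argument and \cite{BMS} for localized travelling pipes. The branching follows \cite{Is22,DK}, and the treatment of the initial time is in the spirit of \cite{CDD}. Mikado flows come from \cite{DaSz}, as does the device of keeping $\int(|v|^2+\tr R)$ fixed. Transport by locally constant velocities appears in \cite{DS13}. The linear system \eqref{E:linear}, and the localization of its solutions by potentials, go back to the $L^\infty$ theory \cite{DS09}, while localized H\"older perturbations in double curl form are used in \cite{IO}. What we add is formula \eqref{E:U}, and the observation that with frozen coefficients it is enough to run a H\"older scheme.

\subsection{Structure of the paper}
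Section \ref{S:step} defines subsolutions and states the perturbation step. Section \ref{S:prelim} contains two lemmas, one to localize a pipe and one to keep the pipes apart. The perturbation is defined in Section \ref{S:constr} and estimated in Section \ref{S:est}. Theorem \ref{T:main} is deduced in Section \ref{S:main}. No result from the papers cited above is used in the proofs.

\subsection{Notation}
Vectors, matrices and pairs of them carry the Euclidean norm. For a map $h$ on $\T\times[0,T]$ we write $h(t)=h(\cdot,t)$. We denote by $\|h\|_0$ its supremum norm and by $[h]_1$ its Lipschitz constant in $(x,t)$. The operators $\nabla$, $\mathrm{div}$ and $\Delta$ act in $x$. The symbol $O(b)$ stands for a quantity of norm at most $Cb$, where $C$ is a universal constant.

Let $\Sym$ be the space of symmetric matrices and let
\[
\Lambda=\{(1,\pm1,0),\ (1,0,\pm1),\ (0,1,\pm1)\}.
\]
The six matrices $k\otimes k$, $k\in\Lambda$, form a basis of $\Sym$: the sums of the three pairs span the diagonal matrices, and their differences span the off-diagonal ones. We write $A^k$ for the coordinates of $A\in\Sym$, so that
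\begin{equation}\label{E:basis}
A=\sum_{k\in\Lambda}A^k\,k\otimes k,\qquad \tr A=2\sum_{k\in\Lambda}A^k,\qquad \Id=\frac14\sum_{k\in\Lambda}k\otimes k.
\end{equation}

\section{The perturbation step}\label{S:step}

Fix $T\in\N$ and $E\in C^1([0,T])$. In Section \ref{S:main}, $E$ will be a rescaling of $e$. On $\T\times[0,T]$ we consider the linear system
\begin{equation}\label{E:linear}
\partial_tv+\div S=0,\qquad\div v=0.
\end{equation}
Its \emph{Reynolds stress} is $R:=S-v\otimes v$. If $R=0$, then $v$ solves the Euler equations with $p=0$.

\begin{definition}\label{D:sub}
Let $0<\delta<1$. A \emph{$\delta$-subsolution} is a solution $(v,S)\in C^1(\T\times[0,T];\R^3\times\Sym)$ of \eqref{E:linear} such that
\begin{align}
&\int_{\T}\tr S(x,t)\,dx=E(t)\quad\text{for all $t\in[0,T]$},\label{E:subE}\\
&\delta^3\leq R^k\leq\delta^2\quad\text{on $\T\times[0,T]$, for all $k\in\Lambda$},\label{E:subR}\\
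&\|v\|_0\leq1-\sqrt\delta,\qquad[(v,S)]_1\leq\delta^{-7}.\label{E:subv}
\end{align}
\end{definition}

\begin{proposition}\label{P:step}
There is a universal constant $M\geq1$ with the following property. Let $\delta\leq(5M)^{-2}$ with $\delta^{-1}\in\N$. To each $\delta$-subsolution $(v,S)$ and each pair of signs $\sigma,\tau\in\{\pm1\}$ one can assign a $\delta^2$-subsolution $(v_1,S_1)$ in such a way that:
\begin{itemize}
\item[(i)] $\|(v_1-v,S_1-S)\|_0\leq M\delta$ and $[(v_1-v,S_1-S)]_1\leq M\delta^{-13}$;
\item[(ii)] $(v_1,S_1)(0)$ is determined by $(v,S)(0)$, $\delta$ and $\sigma$;
\item[(iii)] reversing $\sigma$ changes $v_1(0)$ by at least $\delta^{3/2}$ in $L^2(\T)$, and reversing $\tau$ changes $v_1(t)$ by at least $\delta^{3/2}$ in $L^2(\T)$ for every $t\in[\delta,T]$.
\end{itemize}
\end{proposition}

\section{Geometric and analytic preliminaries}\label{S:prelim}

\subsection{Pipe profiles}
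Let $\Gamma\subset\T$ be the union of the six closed lines $\{sk:s\in[0,1]\}$, $k\in\Lambda$. The difference set $\Gamma-\Gamma$ is a finite union of linear images of $[0,1]^2$, so it is compact and has measure zero. We can therefore fix a universal $r\in(0,\frac12)$ such that the closed set
\begin{equation}\label{E:N}
\mathcal N:=\{y\in\T:\dist(y,\Gamma-\Gamma)\leq3r\}\quad\text{has measure less than }\frac1{6\cdot81}.
\end{equation}
Take a smooth $\rho\geq0$ on $\T$, not identically zero and supported in $B_r(0)$, and put $F_k(y)=\int_0^1\rho(y-sk)\,ds$. This function is nonzero, and it vanishes at distance more than $r$ from $\Gamma$, in particular outside $\mathcal N$. So it is not constant, and $\psi_k:=\Delta F_k\not\equiv0$. We multiply $F_k$ by a constant to get $\int_{\T}\psi_k^2=1$. Then $\Delta G_k=\psi_k^2-1$ has a unique smooth solution with zero mean. Now $F_k$ is invariant under translations along $k$, and by uniqueness so is $G_k$. Writing $\partial_k=k\cdot\nabla$, we have
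\begin{equation}\label{E:profiles}
\Delta F_k=\psi_k,\qquad\Delta G_k=\psi_k^2-1,\qquad\partial_kF_k=\partial_kG_k=0,
\end{equation}
and $\psi_k$ is supported within distance $r$ of $\Gamma$. These profiles are fixed once and for all.

\subsection{The grid}
Let $\ell^{-1}$ and $\lambda$ be integers with $4\leq\ell^{-1}\leq\lambda$. Let $\G$ be the finite set of points $z=(x_z,t_z)\in\T\times[0,T]$ whose four coordinates are multiples of $\ell$. Let $Q_z$ be the open space-time cube with centre $z$ and side $2\ell$. Each point lies in at most $16$ cubes and is within distance $2\ell$ of their centres. We call $z,z'$ \emph{neighbours} if $Q_z\cap Q_{z'}\neq\emptyset$. Each $z$ has at most $81$ neighbours, itself included, all within distance $2\ell$.

Fix $\zeta\in C_c^\infty((-1,1))$ with $\sum_{n\in\Z}\zeta(s-n)^2=1$. Products of four rescaled translates of $\zeta$ give functions $\chi_z\in C^\infty_c(Q_z)$ with
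\begin{equation}\label{E:chi}
\sum_{z\in\G}\chi_z^2=1\ \text{ on $\T\times[0,T]$},\qquad D^n_{x,t}\chi_z=O(\ell^{-n})\ \text{ for $0\leq n\leq3$}.
\end{equation}

To each index $i=(z,k)\in\G\times\Lambda$ we attach a \emph{pipe} $W_i$ with constant amplitude $a_i\in\R$, velocity $c_z\in\R^3$ and shift $y_i\in\T$:
\begin{equation}\label{E:W}
W_i:=a_i\,\chi_z\,\psi_k(\xi_i)\,k,\qquad\xi_i(x,t):=\lambda(x-tc_z)-y_i\in\T.
\end{equation}
The phase $\xi_i$ is well defined because $\lambda$ is an integer.

\subsection{Localization of one pipe}

\begin{lemma}\label{L:pipe}
Fix $i=(z,k)$, drop the subscripts $i$ and $z$, and assume $|a|\leq1$ and $|c|\leq1$. Set $D_c=\partial_t+c\cdot\nabla$ and
\[
f=\frac{a\chi}{\lambda^2}F_k(\xi),\qquad g=\frac{a^2\chi^2}{\lambda^2}G_k(\xi),\qquad
\mathcal Bh=k\otimes\nabla h+\nabla h\otimes k-(\partial_kh)\Id.
\]
Then the pair
\begin{align}
w&:=(\Delta f)k-\nabla\partial_kf,\label{E:w}\\
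U&:=c\otimes w+w\otimes c+(\Delta g)\,k\otimes k-\mathcal B(\partial_kg+D_cf)+(\partial_kD_cf)\Id\label{E:U}
\end{align}
is a smooth solution of \eqref{E:linear} supported in $Q_z$. The matrix $U$ is symmetric, $\int_{\T}U\,dx=0$ for all $t$, and
\begin{align}
&w=W+O\Big(\frac{|a|}{\lambda\ell}\Big),\label{E:west}\\
&U=c\otimes w+w\otimes c+W\otimes W-a^2\chi^2\,k\otimes k+O\Big(\frac{|a|}{\lambda\ell}\Big),\label{E:Uest}\\
&\|(w,U)\|_0=O(|a|),\qquad[(w,U)]_1=O(|a|\lambda).\label{E:size}
\end{align}
\end{lemma}

\begin{proof}
The support and the symmetry are clear. Each term of $U$ is a sum of spatial derivatives, so $U$ has zero mean. Direct differentiation gives $\div w=0$ and $\div\mathcal Bh=(\Delta h)k$. The two terms containing $g$ therefore cancel in $\div U$, and
\[
\div U=(c\cdot\nabla)w-(\Delta D_cf)k+\nabla\partial_kD_cf=(c\cdot\nabla)w-D_cw=-\partial_tw.
\]

A derivative in $x$ or $t$ costs a factor $O(\lambda)$ when it falls on $F_k(\xi)$ or $G_k(\xi)$. It costs $O(\ell^{-1})$ when it falls on $\chi$, and $\ell^{-1}\leq\lambda$. So the derivatives of $f$ and $g$ of order $n\leq3$ are $O(|a|\lambda^{n-2})$. This proves \eqref{E:size}, since $w$ and $U$ are combinations of second derivatives of $f$ and $g$ with bounded constant coefficients. In the same way, \eqref{E:profiles} gives
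\[
\Delta f=a\chi\psi_k(\xi)+O\Big(\frac{|a|}{\lambda\ell}\Big),\qquad
\Delta g=a^2\chi^2\bigl(\psi_k(\xi)^2-1\bigr)+O\Big(\frac{|a|}{\lambda\ell}\Big).
\]
Finally, $\partial_k$ and $D_c$ annihilate $F_k(\xi)$ and $G_k(\xi)$, so
\[
\partial_kf=\frac{a\,\partial_k\chi}{\lambda^2}F_k(\xi),\qquad
D_cf=\frac{a\,D_c\chi}{\lambda^2}F_k(\xi),\qquad
\partial_kg=\frac{a^2\partial_k(\chi^2)}{\lambda^2}G_k(\xi).
\]
The gradients of these three functions are $O(|a|/(\lambda\ell))$. This bounds the last term of \eqref{E:w} and the last two terms of \eqref{E:U}, and \eqref{E:west} and \eqref{E:Uest} follow.
\end{proof}

\subsection{Choice of the shifts}

\begin{lemma}\label{L:shifts}
Assume that
\begin{equation}\label{E:slow}
\lambda\ell\,|c_z-c_{z'}|\leq r\quad\text{whenever $z$ and $z'$ are neighbours.}
\end{equation}
Then the shifts can be chosen, as functions of the velocities alone, so that at each point at most one $W_i$ is nonzero. Moreover, the shifts with $t_z=0$ depend only on the velocities with $t_z=0$.
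\end{lemma}

\begin{proof}
For $i=(z,k)$ and $i'=(z',k')$ the difference
\[
d_{ii'}(t):=\xi_i-\xi_{i'}=\lambda t(c_{z'}-c_z)+y_{i'}-y_i
\]
does not depend on $x$. Fix a dense sequence in $\T$, and an ordering of $\G\times\Lambda$ in which the indices with $t_z=0$ come first. We choose the shifts in this order, taking for $y_i$ the first term of the sequence such that
\begin{equation}\label{E:avoid}
d_{ii'}(t_z)\notin\mathcal N\quad\text{for every earlier $i'=(z',k')$ with $z'$ a neighbour of $z$.}
\end{equation}
These are at most $6\cdot81$ conditions, and each excludes a translate of $-\mathcal N$. By \eqref{E:N} the admissible values form a nonempty open set, so $y_i$ exists. The stated dependence on the velocities is built into this rule.

Suppose that $W_i$ and $W_{i'}$, with $i'$ earlier than $i$, are both nonzero at $(x,t)$. Then $z$ and $z'$ are neighbours and $|t-t_z|<\ell$, so $\dist(d_{ii'}(t),d_{ii'}(t_z))\leq r$ by \eqref{E:slow}. Also $\xi_i(x,t)$ and $\xi_{i'}(x,t)$ lie within $r$ of $\Gamma$, so $d_{ii'}(t)$ lies within $2r$ of $\Gamma-\Gamma$. Hence $d_{ii'}(t_z)\in\mathcal N$, contrary to \eqref{E:avoid}.
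\end{proof}

\section{Construction of \texorpdfstring{$v_1$ and $S_1$}{v1 and S1}}\label{S:constr}

Let $(v,S)$ be a $\delta$-subsolution, with $\delta^{-1}\in\N$ and $\delta\leq r/2$, and let $\sigma,\tau\in\{\pm1\}$. We set
\[
\ell=\frac{\delta^{11}}{K},\qquad\lambda=\frac{K^2}{\delta^{14}}.
\]
The integer $K\geq1$ will be fixed in Section \ref{Ss:stress}, and the constants in $O(\cdot)$ do not depend on it. Then $\ell^{-1}$ and $\lambda$ are integers, $4\leq\ell^{-1}\leq\lambda$, and
\begin{equation}\label{E:param}
\delta^{-7}\ell=\frac{\delta}{\lambda\ell}=\frac{\delta^4}{K},\qquad\lambda\ell^2\delta^{-7}=\delta.
\end{equation}

For $i=(z,k)\in\G\times\Lambda$ define
\[
c_z=v(z),\qquad a_i=\pm\sqrt{R^k(z)-\tfrac12\delta^4},
\]
where the sign is $\sigma$ if $t_z=0$ and $\tau$ if $t_z>0$. By \eqref{E:subR} the root is real and $|a_i|\leq\delta$. By \eqref{E:basis},
\begin{equation}\label{E:cancel}
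\sum_{k\in\Lambda}a_{(z,k)}^2\,k\otimes k=R(z)-2\delta^4\Id.
\end{equation}
By \eqref{E:subv} we have $|c_z|\leq1$ and, for neighbours $z$ and $z'$,
\[
\lambda\ell\,|c_z-c_{z'}|\leq2\lambda\ell^2\delta^{-7}=2\delta\leq r.
\]
We may therefore take the shifts $y_i$ from Lemma \ref{L:shifts} and the pairs $(w_i,U_i)$ from Lemma \ref{L:pipe}. We put
\[
w:=\sum_iw_i,\qquad v_1:=v+w,\qquad S_1:=S+\sum_iU_i.
\]
The pair $(v_1,S_1)$ solves \eqref{E:linear} by linearity. It satisfies \eqref{E:subE} because each $U_i$ has zero mean.

\section{Proof of the perturbation step}\label{S:est}

At a given point, only the indices $i=(z,k)$ for which $Q_z$ contains that point contribute to the sums. There are at most $6\cdot16$ of them, so the errors can be added up.

\subsection{Estimate on the Reynolds stress}\label{Ss:stress}
By \eqref{E:subv} we have $[v]_1\leq\delta^{-7}$ and $[R]_1\leq3\delta^{-7}$. So \eqref{E:param} gives
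\begin{equation}\label{E:freeze}
v-c_z=O(\delta^4/K),\qquad R-R(z)=O(\delta^4/K)\qquad\text{on $Q_z$.}
\end{equation}
The new stress is
\[
R_1=S_1-v_1\otimes v_1=R+\sum_i\bigl(U_i-v\otimes w_i-w_i\otimes v\bigr)-w\otimes w.
\]
By \eqref{E:Uest}, \eqref{E:size}, \eqref{E:param} and \eqref{E:freeze},
\[
U_i-v\otimes w_i-w_i\otimes v=W_i\otimes W_i-a_i^2\chi_z^2\,k\otimes k+O(\delta^4/K).
\]
By \eqref{E:west} we have $w=\sum_iW_i+O(\delta^4/K)$. Since $W_i=O(\delta)$ and at most one $W_i$ is nonzero at each point,
\[
w\otimes w=\sum_iW_i\otimes W_i+O(\delta^4/K).
\]
The terms $W_i\otimes W_i$ cancel in $R_1$. Using \eqref{E:cancel}, and then \eqref{E:chi} and \eqref{E:freeze}, we obtain
\[
R_1=R-\sum_z\chi_z^2\bigl(R(z)-2\delta^4\Id\bigr)+O(\delta^4/K)=2\delta^4\Id+O(\delta^4/K).
\]
In coordinates, $R_1^k=\frac12\delta^4+O(\delta^4/K)$. We now fix a universal $K$ for which this error is at most $\frac14\delta^4$. As $\delta\leq\frac12$, it follows that $\delta^6\leq R_1^k\leq\delta^4$. This is \eqref{E:subR} with $\delta^2$ in place of $\delta$.

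\subsection{Estimates on \texorpdfstring{$v_1$ and $S_1$}{v1 and S1}}
By \eqref{E:size}, the increment $(v_1-v,S_1-S)$ has supremum norm $O(\delta)$ and Lipschitz constant $O(\delta\lambda)=O(K^2\delta^{-13})$. This proves (i) with a universal $M$. We take $M\geq1/r$, so that the hypothesis $\delta\leq(5M)^{-2}$ implies the condition $\delta\leq r/2$ of Section \ref{S:constr}. The same hypothesis gives
\[
\|v_1\|_0\leq1-\sqrt\delta+M\delta\leq1-\delta,\qquad[(v_1,S_1)]_1\leq\delta^{-7}+M\delta^{-13}\leq\delta^{-14}.
\]
Hence $(v_1,S_1)$ is a $\delta^2$-subsolution.

\subsection{Dependence on the signs}
If $t_z>0$, then $Q_z$ does not meet $\{t=0\}$, so $(w_i,U_i)(0)=0$. If $t_z=0$, then $c_z$ and $a_i$ are determined by $(v,S)(0)$, $\delta$ and $\sigma$. By Lemma \ref{L:shifts} so is $y_i$, and hence so is $(w_i,U_i)$. This proves (ii).

The shifts do not depend on the signs, and $w_i$ is linear in $a_i$. Therefore $w=\sigma w'+\tau w''$, where $w'$ and $w''$ do not depend on the signs, $w''(0)=0$, and $w'(t)=0$ for $t\geq\ell$. Since $\ell\leq\delta$, each change in (iii) has size $2\|w(t)\|_{L^2}$ at the time $t$ in question.

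By \eqref{E:basis}, \eqref{E:subE} and \eqref{E:subR}, every $\delta$-subsolution satisfies
\[
12\delta^3\leq E-\int_{\T}|v|^2\leq12\delta^2.
\]
Both $v+w$ and $v-w$ are velocities of $\delta^2$-subsolutions, the latter for the signs $(-\sigma,-\tau)$. So at every time
\[
\int_{\T}|w|^2=\frac12\int_{\T}\bigl(|v+w|^2+|v-w|^2\bigr)-\int_{\T}|v|^2\geq12\delta^3-12\delta^4\geq\delta^3.
\]
This gives (iii), and Proposition \ref{P:step} is proved.\qed

\section{Proof of Theorem \ref{T:main}}\label{S:main}

\noindent\emph{Step 0. The starting subsolution.}
For a large integer $m$ set
\[
T=m^5,\qquad\delta_0=m^{-4},\qquad E(t)=T^{-2}e(t/T),\qquad(u_0,S_0)=\bigl(0,\tfrac13E(t)\Id\bigr).
\]
This pair satisfies \eqref{E:linear} and \eqref{E:subE}. Its Lipschitz constant is at most $T^{-3}\max|e'|$, and each coordinate of its stress equals
\[
\tfrac1{12}E(t)=\tfrac1{12}\delta_0^{5/2}e(t/T).
\]
Since $e$ lies between two positive constants, we can fix $m$ so large that $(u_0,S_0)$ is a $\delta_0$-subsolution and $\delta_0\leq(5M)^{-2}$.

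\medskip
\noindent\emph{Step 1. Iteration and convergence.}
Let $\delta_{n+1}=\delta_n^2$, and note that $\delta_{n+1}\leq\delta_n/2$. Take two sequences of signs $\boldsymbol\sigma=(\sigma_n)_{n\geq0}$ and $\boldsymbol\tau=(\tau_n)_{n\geq0}$. Given the $\delta_n$-subsolution $(u_n,S_n)$, Proposition \ref{P:step} with the signs $(\sigma_n,\tau_n)$ yields a $\delta_{n+1}$-subsolution $(u_{n+1},S_{n+1})$. By (i), the sequence converges uniformly to a continuous pair $(u,S)$, and
\begin{equation}\label{E:tail}
\|u-u_{n+1}\|_0\leq M\sum_{j>n}\delta_j\leq2M\delta_n^2.
\end{equation}
The limit satisfies \eqref{E:subE} and, in distributions, \eqref{E:linear}. By \eqref{E:subR} we have $S=u\otimes u$. So $u$ solves the Euler equations on $\T\times(0,T)$ with zero pressure, and $\int_{\T}|u|^2=E$ on $[0,T]$.

\medskip
\noindent\emph{Step 2. H\"older continuity.}
Let $z,z'\in\T\times[0,T]$ be at distance $d>0$, and put $s=d^{1/14}$. We write $u=\sum_n(u_{n+1}-u_n)$ and use the first bound in (i) when $\delta_n\leq s$ and the second when $\delta_n>s$:
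\[
|u(z)-u(z')|\leq\sum_{\delta_n\leq s}2M\delta_n+\sum_{\delta_n>s}M\delta_n^{-13}d\leq4Ms+2Ms^{-13}d=6Md^{1/14}.
\]

\medskip
\noindent\emph{Step 3. Uncountably many data and solutions.}
Denote the limit by $u^{\boldsymbol\sigma,\boldsymbol\tau}$. By (ii) and induction, $(u_n,S_n)(0)$ does not depend on $\boldsymbol\tau$. Hence the initial datum $u^{\boldsymbol\sigma,\boldsymbol\tau}(0)$ depends only on $\boldsymbol\sigma$.

Fix $\boldsymbol\sigma$, and let $\boldsymbol\tau$ and $\boldsymbol\tau'$ first differ at the index $n$. The two iterations share $(u_n,S_n)$. So (iii) and \eqref{E:tail} give, for $t\in[\delta_n,T]$,
\[
\|u^{\boldsymbol\sigma,\boldsymbol\tau}(t)-u^{\boldsymbol\sigma,\boldsymbol\tau'}(t)\|_{L^2}\geq\delta_n^{3/2}-4M\delta_n^2>0,
\]
because $4M\sqrt{\delta_n}\leq\frac45$. In the same way, if $\boldsymbol\sigma$ and $\boldsymbol\sigma'$ first differ at the index $n$, then
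\[
\|u^{\boldsymbol\sigma,\boldsymbol\tau}(0)-u^{\boldsymbol\sigma',\boldsymbol\tau}(0)\|_{L^2}\geq\delta_n^{3/2}-4M\delta_n^2>0.
\]
Thus distinct sequences $\boldsymbol\sigma$ give distinct data, and for each of these data distinct sequences $\boldsymbol\tau$ give distinct solutions.

Finally, set $v(x,t)=T\,u^{\boldsymbol\sigma,\boldsymbol\tau}(x,Tt)$ and $p=0$. This is a continuous solution of \eqref{E:euler} with datum $v_0=Tu^{\boldsymbol\sigma,\boldsymbol\tau}(0)$. Its energy is $T^2E(Tt)=e(t)$, which is \eqref{E:energy}, and \eqref{E:holder} follows from Step 2. At $t=0$ these give $v_0\in C^{0,1/14}(\T;\R^3)$ and $\int_{\T}|v_0|^2=e(0)$.\qed

\end{document}
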